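\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{prb}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathrm E}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{All simplices are almost Ramsey in every norm,\\ with nearly exponentially many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\chi_\varepsilon(\X;\M)$ be the least number of colors in a coloring of a normed space $\X$ in which no monochromatic set reproduces the distances of a metric space $\M$ up to an error $\varepsilon$. Exact copies can be cheap to avoid: $2n$ colors are known to suffice for a typical norm on $\R^n$. We prove that a tiny error changes this completely. For every Euclidean simplex $\T$ and every $\delta>0$ there is $\beta>0$ such that, for large $n$, all $n$-dimensional normed spaces satisfy $\chi_\varepsilon(\X;\T)>\exp(n^{1-\delta})$ already for $\varepsilon=\exp(-n^\beta)$. On the other hand, $\exp(O(n))$ colors always suffice. In this sense the theorems of Frankl--Wilson and Frankl--R\"odl extend to all norms.
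\end{abstract}
\textbf{MSC classification codes:} 05D10, 52C10, 46B07

\section{Introduction}

Geometric Ramsey theory asks which configurations must appear in one color when a space is colored, and how many colors it takes to avoid them. Its oldest problem concerns the chromatic number $\chi(\R^n)$, for which the forbidden configuration is a pair of points at Euclidean distance $1$. Frankl and Wilson \cite{FW} proved that $\chi(\R^n)$ is exponential in $n$. Both sides of this estimate have recently been improved. Davies \cite{Dav1} obtained the lower bound $(2+o(1))^n$, and Hoffman (see \cite{Dav2}) the upper bound $(3\sqrt3/2+o(1))^n$.

Larger configurations were first studied by Erd\H os, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS}. For a normed space $\X$ and a finite metric space $\M$ with at least two points, write $\chi(\X;\M)$ for the least number of colors that avoids monochromatic isometric copies of $\M$. The Euclidean configurations for which this number is unbounded have now been classified \cite{OAI}. The central quantitative result is the theorem of Frankl and R\"odl \cite{FR}: the growth is exponential for every {\it simplex}, that is, for every affinely independent Euclidean set of at least two points.

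Exponential lower bounds are also known for some other norms. The Frankl--Wilson theorem applies to all norms invariant under permutations of the coordinates. Kupavskii and Sagdeev \cite{KS} showed that in the maximum norm the growth is exponential for every $\M$. In the other direction, Kupavskii \cite{Kup} proved that $(4+o(1))^n$ colors suffice for any norm. One might therefore expect exponential growth to be a consequence of high dimension alone. This is false. Alon, Buci\'c and Davies \cite{ABD} proved that for a typical norm on $\R^n$, in the sense of Baire category, $2n$ colors avoid the unit distance. The known lower bounds rest on the exact coincidences between distances that special norms provide, and a typical norm has too few of them.

We show that high dimension alone does force nearly exponential growth once the distances may be wrong by an extremely small amount. A family of points $(x_a)_{a\in M}$ in $\X$ is an {\it $\varepsilon$-copy} of $\M=(M,\rho)$ if
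\[
\big|\,\|x_a-x_b\|-\rho(a,b)\big|\le\varepsilon\quad\text{for all }a,b\in M.
\]
Let $\chi_\varepsilon(\X;\M)$ be the least number of colors that avoids monochromatic $\varepsilon$-copies. In the Euclidean setting, approximate problems of this kind were considered by Matou\v sek and R\"odl \cite{MR} and by Exoo \cite{Exoo}.

For arbitrary norms there are two easy estimates. If $\varepsilon$ is fixed and $\T$ is a simplex, then Dvoretzky's theorem (see \cite{AGM}) and the Frankl--R\"odl theorem give $\chi_\varepsilon(\X;\T)\ge n^{c}$ for large $n$. For two points at distance $1$, a volume argument gives $(1+\varepsilon)^n$. Neither gives any growth when, say, $\varepsilon=n^{-3}$. Our main result is the following.

\begin{Theorem}\label{T1}
For every simplex $\T$ there is a constant $C$ such that for all integers $n,m\ge2$ and every $n$-dimensional normed space $\X$,
\[
\chi_{2^{-m}}(\X;\T)>\frac12\exp\Big(n\,e^{-C\sqrt{\log n\,\log m}}\Big).
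\]
\end{Theorem}

Taking $\beta=(\delta/2C)^2$ and $m=\lceil 2n^\beta\rceil$, we obtain the statement from the abstract.

\begin{Corollary}\label{C1}
For every simplex $\T$ and $\delta>0$ there is $\beta>0$ with the following property. If $n$ is large, then any coloring of any $n$-dimensional normed space with at most $\exp(n^{1-\delta})$ colors contains a monochromatic $\exp(-n^\beta)$-copy of $\T$.
\end{Corollary}

For a fixed error we get a dichotomy for all finite metric spaces.

\begin{Corollary}\label{C2}
If $\M$ is isometric to a subset of a Euclidean space and $0<\varepsilon<\frac12\diam\M$ is fixed, then $\log\chi_\varepsilon(\X;\M)=n^{1+o(1)}$ uniformly over all $n$-dimensional normed spaces. For any other $\M$ there is $\varepsilon>0$ such that $\chi_\varepsilon(\X;\M)=1$ for all Euclidean spaces $\X$.
\end{Corollary}

By \cite{ABD}, the error in Corollary~\ref{C1} cannot be zero. We do not know whether it can be an arbitrary positive number, nor whether $n^{1-\delta}$ can be replaced by $cn$.

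Section~\ref{sec2} contains the main step: a way to move a random point of a color class along an almost straight line without changing its distribution. In Section~\ref{sec3} we use these moves to steer several points towards a copy of $\T$. Section~\ref{sec4} gives upper bounds, and Section~\ref{sec5} lists open problems.

Throughout, $\|\cdot\|$ is the norm of $\X$, $|\cdot|$ is a Euclidean norm, and $\log$ is the natural logarithm. Integrals and densities on a torus refer to the Haar probability measure.

\section{Moves}\label{sec2}

\subsection{The volume bound for two points}

We first recall the volume argument, to show what has to be overcome. Suppose that a closed set has no distances in $(1-\varepsilon,1+\varepsilon)$. Join two of its points if they are at distance at most $\varepsilon$. Each component has diameter less than $1$, and the open $\varepsilon/2$-neighborhoods of the components are disjoint. By the Brunn--Minkowski and isodiametric inequalities, passing to the neighborhood multiplies the volume by at least $(1+\varepsilon)^n$. So the set has density at most $(1+\varepsilon)^{-n}$.

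This argument uses one scale only. We will use all scales between $1$ and $\varepsilon$, halving the error at each of them.

\subsection{The main lemma}

\begin{Lemma}\label{L1}
Let $\X=(\R^n,\|\cdot\|)$ and $2/\log_2n\le\gamma\le1/4$. Let $\Lambda\subset\R^n$ be a lattice, and let $\mu$ be a probability measure on $\R^n/\Lambda$ with a smooth positive density $f\le e^D$, where $D>0$. Put
\[
\eta=13\big(Dn^{2\gamma-1}\log n\big)^{\gamma/4}.
\]
Then there is a centered Gaussian measure $\g$ on a subspace of $\R^n$ with the following two properties.
\begin{enumerate}
\item[(i)] If $p\sim\g$, then $\E\|p\|=1$ and $\operatorname{Var}\|p\|\le C_0\gamma$, where $C_0$ is an absolute constant.
\item[(ii)] For every $L>0$ and $s\in[-L,L]$ there is a Markov kernel, measurable in $s$, that assigns to a pair $(x,p)$ a random pair of vectors $(v,p')$. If $(x,p)\sim\mu\otimes\g$, then $(x+v,p')\sim\mu\otimes\g$ and
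\[
\E\|v-sp\|\le\eta L,\qquad \E\|p'-p\|\le\eta.
\]
\end{enumerate}
\end{Lemma}

We call the transition $(x,p)\mapsto(x+v,p')$ a {\it move of duration $s$ at scale $L$}, and think of $p$ as a velocity. It is essential that the same $\g$ serves for all scales.

Here is how the lemma is used for two points. We start them at the same place with the same velocity, and move one of them for time $1$. Their distance is now $1+\alpha$ with $\alpha$ small. Moving this point for time $-\alpha$ would reduce the error. However, $\alpha$ depends on the position of the point, so its distribution would no longer be controlled. Instead, we move the two points for times $s-\alpha$ and $s$, where $s$ is uniform in an interval much longer than $|\alpha|$. Seen from either point, the duration is then almost independent of its position.

We prove Lemma~\ref{L1} in the next three subsections and keep its notation. Once a Euclidean norm on $\R^n$ is fixed, $G_E$ denotes a standard Gaussian vector in a subspace $E$, and $\nabla_E$, $\nabla^2_E$ denote the gradient and the Hessian along $E$. We put $\ell(E)=\E\|G_E\|$. The point $x$ has distribution $\mu$, and all Gaussian vectors are independent of it and of each other.

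\subsection{Choosing the velocities}

We need a subspace along which $f$ varies slowly at all scales, and in which no subspace of small dimension carries much of the norm.

\begin{Proposition}\label{P1}
Put $c=8D(\log n)/n$. There are a Euclidean norm on $\R^n$ and subspaces $F\subset H$, with $d=\dim F\ge1$, such that
\begin{gather}
\ell(F)=1,\qquad \operatorname{Var}\|G_F\|\le C_0\gamma,\qquad \ell(H)\le2n^\gamma,\label{e1}\\
\ell(E)\le(\dim E/d)^\gamma\quad\text{for every subspace }E\subset F,\label{e2}
\end{gather}
and for every $t>0$ the density $f_t$ of $x+\sqrt t\,G_H$ satisfies
\begin{equation}\label{e3}
t\int\frac{|\nabla_Ff_t|^2}{f_t}\le cd.
\end{equation}
\end{Proposition}

\begin{proof}
Start with the Euclidean norm given by the John ellipsoid. Then $\|\cdot\|\le|\cdot|$, and by the Dvoretzky--Rogers lemma (see \cite{AGM}) every subspace of dimension $j$ contains a vector $e$ with $|e|=1$ and $\|e\|\ge\sqrt{j/n}$.

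For an arbitrary subspace $H$, define $f_t$ as in the statement and consider the quadratic forms
\[
I_t(e)=\int\frac{(\partial_ef_t)^2}{f_t},\qquad Q(e)=\int_0^\infty I_t(e)\,dt,\qquad e\in H.
\]
The function $f_t$ solves the heat equation along $H$, and integration by parts gives de Bruijn's identity $\frac{d}{dt}\int f_t\log f_t=-\frac12\tr I_t$. Since $0\le\int f_t\log f_t\le D$, we have $\tr Q\le2D$. By the Cauchy--Schwarz inequality, convolution with a probability measure does not increase $I_t(e)$. Hence $I_t(e)$ is nonincreasing in $t$, and $tI_t(e)\le Q(e)$ for all $t$.

Let $H'\subset H$ be spanned by the eigenvectors of $Q$ with eigenvalues at most $c$. Then \eqref{e3} holds for every $F\subset H'$, and $\dim H-\dim H'\le 2D/c=n/(4\log n)$.

Put $H_0=\R^n$, $H_{i+1}=H_i'$ and $J=\lceil\log_2n\rceil$. Our assumptions imply $n\ge256$, so $J\le2\log n$ and $\dim H_J\ge n/2$. Define
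\[
w(H)=\max_{\{0\}\ne E\subset H}\frac{\ell(E)}{(\dim E)^\gamma}.
\]
We have $w(H_0)\le\sqrt n$, while a suitable line in $H_J$ shows that $w(H_J)\ge1/2$. Therefore $w(H_i)\le2w(H_{i+1})$ for some $i<J$. Let $H=H_i$, let $F\subset H'$ attain the maximum in $w(H')$, and put $W=\ell(F)\ge w(H')$. Then
\[
\ell(H)\le w(H)n^\gamma\le2Wn^\gamma,\qquad \ell(E)\le W(\dim E/d)^\gamma\ \text{ for }E\subset F.
\]

To bound $W$ from below, put $d_0=\lfloor2^{1/\gamma}\rfloor\le\sqrt n\le n/4$. Applying the Dvoretzky--Rogers lemma $d_0$ times, we find orthonormal $e_1,\dots,e_{d_0}\in H'$ with $\|e_i\|\ge1/2$. For independent standard Gaussians $g_i$, averaging over their signs gives
\[
\E\Big\|\sum_i g_ie_i\Big\|\ge\tfrac12\,\E\max_i|g_i|\ge c_0/\sqrt\gamma
\]
with an absolute constant $c_0>0$. As $d_0^\gamma\le2$, we get $W\ge c_0/(2\sqrt\gamma)$. The Gaussian Poincar\'e inequality gives $\operatorname{Var}\|G_F\|\le1$.

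Finally, multiply the Euclidean norm by $W$. This divides every $G_E$ by $W$ and does not affect the validity of \eqref{e3} for all $t$. We obtain \eqref{e1} and \eqref{e2}.
\end{proof}

\subsection{The force is small}

Inequality \eqref{e3} bounds the gradient of the logarithm of the density in the Euclidean norm. The next proposition turns this into a bound in the norm of $\X$. Put
\[
b=8n^{2\gamma}c=64Dn^{2\gamma-1}\log n,\qquad\theta=4b^{\gamma/2}.
\]

\begin{Proposition}\label{P2}
For every $\sigma>0$ there is a Gaussian vector $y$, independent of $x$, such that $\E\|y\|\le2\sigma$ and the density $h$ of $z=x+y$ satisfies $\E\|\nabla_F\log h(z)\|\le\theta/\sigma$.
\end{Proposition}

\begin{proof}
Let $h_t$ be the density of $x+y_t$, where
\[
y_t=\frac{\sigma}{2n^\gamma}\,G_H+\sqrt t\,G_F.
\]
By \eqref{e1}, $\E\|y_t\|\le2\sigma$ for $t\le\sigma^2$. Put $I(t)=\int|\nabla_Fh_t|^2/h_t$. Then \eqref{e3} gives $I(0)\le bd/(2\sigma^2)$. We use the standard formula for the derivative of the Fisher information along the heat flow (see \cite{BGL}):
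\[
I'(t)=-\int\big|\nabla_F^2\log h_t\big|_{HS}^2\,h_t,
\]
where $|\cdot|_{HS}$ is the Hilbert--Schmidt norm. It is obtained by integrating by parts along $F$. Since $I$ is nonnegative and nonincreasing, there is $t\in[\sigma^2/2,\sigma^2]$ with $-I'(t)\le bd/\sigma^4$. Fix this $t$ and put
\[
y=y_t,\qquad h=h_t,\qquad \xi=\sqrt t\,\nabla_F\log h(z),\qquad B=-t\,\nabla_F^2\log h(z).
\]
Thus $\E|B|_{HS}^2\le bd$. Moreover, all eigenvalues of $B$ are at most $1$. Indeed, as a function of $u\in F$, the product $h(z+u)e^{|u|^2/2t}$ is a positive mixture of exponentials of linear functions, so its logarithm is convex.

Let $B_+$ be the positive part of $B$. It equals $\int_0^1P_\lambda\,d\lambda$, where $P_\lambda$ is the orthogonal projection onto the span of the eigenvectors of $B$ with eigenvalues greater than $\lambda$. The rank of $P_\lambda$ is at most $|B|_{HS}^2/\lambda^2$. Let $G$ be a new standard Gaussian vector in $F$. By \eqref{e2} and Jensen's inequality,
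\begin{equation}\label{e4}
\E\|B_+G\|\le\int_0^1\E\Big(\frac{|B|_{HS}^2}{\lambda^2d}\Big)^{\gamma}d\lambda\le\frac{b^\gamma}{1-2\gamma}\le2b^\gamma.
\end{equation}

Denote the restriction of $\|\cdot\|$ to $F$ by $N$. For $\tau>0$, put $\varphi(u)=\E N(u+\tau G)$. This function is smooth and convex on $F$, with $\varphi\ge N$ and $\varphi(0)=\tau$. Consequently,
\[
\|\xi\|\le\varphi(\xi)\le\tau+\langle\nabla\varphi(\xi),\xi\rangle.
\]
Integrating by parts on the torus and using that $\nabla^2\varphi$ is positive semidefinite, we get
\[
\E\langle\nabla\varphi(\xi),\xi\rangle=\sqrt t\int\langle\nabla\varphi(\xi),\nabla_Fh\rangle=\E\tr\big(\nabla^2\varphi(\xi)B\big)\le\E\tr\big(\nabla^2\varphi(\xi)B_+\big).
\]
For a fixed $u\in F$ and a fixed symmetric operator $S$ on $F$, Gaussian integration by parts gives
\[
\tr\big(\nabla^2\varphi(u)S\big)=\frac1\tau\,\E\langle\nabla N(u+\tau G),SG\rangle\le\frac1\tau\,\E\|SG\|.
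\]
Together with \eqref{e4}, this shows that $\E\|\xi\|\le\tau+2b^\gamma/\tau$. Choose $\tau=\sqrt{2b^\gamma}$ and divide by $\sqrt t\ge\sigma/\sqrt2$.
\end{proof}

\subsection{The proof of Lemma~\ref{L1}}

Let $\g$ be the distribution of $G_F$. Then (i) is a part of \eqref{e1}. For (ii) we use Hamiltonian dynamics, as in the hybrid Monte Carlo method \cite{DKPR}. Take $y$ and $h$ from Proposition~\ref{P2} with $\sigma=L\sqrt\theta$. Given $(x,p)$, sample $y$ and solve
\[
\dot z=q,\qquad\dot q=\nabla_F\log h(z),\qquad z(0)=x+y,\qquad q(0)=p
\]
on $(\R^n/\Lambda)\times F$. The force is smooth and bounded, so the solution exists for all times. After multiplication by $h(z)e^{-|q|^2/2}$ the vector field has zero divergence. Hence the flow preserves the measure $h\,dz\otimes\g$.

Next, sample $y'$ from the conditional distribution of $y$ given that $x+y$ takes the value $z(s)$. This conditional distribution is computed for $x\sim\mu$. Put
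\[
v=y+\int_0^sq(t)\,dt-y',\qquad p'=q(s),
\]
so that $x+v=z(s)-y'$ on the torus.

Suppose that $(x,p)\sim\mu\otimes\g$. Then $(z(t),q(t))\sim h\,dz\otimes\g$ for every $t$. Therefore the triple $(x+v,y',p')$ has the same distribution as $(x,y,p)$. By Proposition~\ref{P2}, for $|t|\le L$ we have
\[
\E\|q(t)-p\|\le L\theta/\sigma=\sqrt\theta.
\]
It follows that
\[
\E\|v-sp\|\le\E\|y\|+\E\|y'\|+L\sqrt\theta\le5L\sqrt\theta.
\]
It remains to note that $5\sqrt\theta=10b^{\gamma/4}\le\eta$, because $64^{1/16}<1.3$. \qed

\section{The proof of Theorem~\ref{T1}}\label{sec3}

Let $\T=\{t_0,\dots,t_k\}\subset\R^k$ with $t_0=0$. Put $\Delta=\diam\T$ and $e_{ab}=(t_a-t_b)/|t_a-t_b|$. All constants in this section, including those in the $O$-notation, depend only on $\T$.

We begin with a deterministic correction step. It is close in spirit to the way Brass \cite{Brass} and Dekster \cite{Dek} find simplices in almost Euclidean subspaces.

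\begin{Lemma}\label{L2}
There are constants $K\ge1$ and $0<\alpha_0\le\min\{1/2,\Delta\}$ with the following property. Let $U:\R^k\to\X$ be a linear map such that
\begin{equation}\label{e5}
\big|\,\|Uw\|-|w|\,\big|\le\frac{\alpha_0}{2\Delta}\,|w|\quad\text{for all }w\in\R^k.
\end{equation}
Let $x_0,\dots,x_k$ be an $\alpha$-copy of $\T$, where $\alpha\le\alpha_0$, such that $\|x_a-x_b-U(t_a-t_b)\|\le11K\alpha_0$ for all $a,b$. Then there are $w_a\in\R^k$ with $|w_a|\le K\alpha$, depending continuously on the points, such that the points $x_a+Uw_a$ form an $(\alpha/4)$-copy of $\T$.
\end{Lemma}

\begin{proof}
Consider the linear system
\[
\langle w_a-w_b,e_{ab}\rangle=|t_a-t_b|-\|x_a-x_b\|,\qquad 0\le b<a\le k.
\]
For each $a$ the vectors $e_{a0},\dots,e_{a,a-1}$ are linearly independent. So we can put $w_0=0$ and find $w_1,\dots,w_k$ one by one, as linear functions of the right-hand sides. This gives $|w_a|\le K\alpha$, where $K$ does not depend on $\alpha_0$.

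Fix $b<a$ and put $u=x_a-x_b$ and $w=w_a-w_b$. Let $\nu_0$ and $\nu_1$ be functionals of norm $1$ with $\nu_0(u)=\|u\|$ and $\nu_1(u+Uw)=\|u+Uw\|$. Then
\[
\nu_0(Uw)\le\|u+Uw\|-\|u\|\le\nu_1(Uw).
\]
Both $u$ and $u+Uw$ are within $O(\alpha_0)$ of $U(t_a-t_b)$. Hence, by \eqref{e5}, each functional $\nu_i\circ U$ on $\R^k$ has Euclidean norm at most $1+O(\alpha_0)$ and value at least $1-O(\alpha_0)$ at $e_{ab}$. It is therefore within $O(\sqrt{\alpha_0})$ of $\langle\cdot,e_{ab}\rangle$. We conclude that
\[
\|u+Uw\|=\|u\|+\langle w,e_{ab}\rangle+O(\sqrt{\alpha_0}\,\alpha)=|t_a-t_b|+O(\sqrt{\alpha_0}\,\alpha).
\]
The error is at most $\alpha/4$ if $\alpha_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Put $\varepsilon=2^{-m}$, $\zeta=\sqrt{\log n\log m}$ and $\gamma=\zeta/\log n$. Let $C$ be large, and consider a coloring with $r$ colors, where
\[
D:=\log(2r)\le ne^{-C\zeta}.
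\]
We have to find a monochromatic $\varepsilon$-copy of $\T$. Since $D\ge\log2$, we have $e^{C\zeta}\le n^2$, that is, $\gamma\le2/C$. Also $\gamma^2\ge1/\log_2n$. So $\gamma$ satisfies the assumptions of Lemma~\ref{L1}. Furthermore, $n^{2\gamma}=e^{2\zeta}$, $\log n\le e^\zeta$ and $\gamma\zeta=\log m$, which gives
\begin{equation}\label{e6}
\eta\le13\,m^{-(C-3)/4}.
\end{equation}

{\it The measure.} Take a cube $[0,R]^n$ so large that the points at distance more than $\Delta+1$ from its complement make up at least half of its volume. The closure of some color class meets this inner part in a set $A_0$ of volume at least $R^n/(2r)$. Put $\Lambda=R\Z^n$ and $A=A_0+\Lambda$. Every subset of $A$ of diameter at most $\Delta+1$ is a translate of a subset of $A_0$. It is thus enough to find an $(\varepsilon/2)$-copy of $\T$ whose points lie within $\varepsilon/8$ of $A$.

Let $\mu$ be the uniform distribution on $A/\Lambda$, convolved with a nondegenerate Gaussian. We take this Gaussian so small that the points farther than $\varepsilon/8$ from $A$ have measure at most $1/(30(k+1))$. The density of $\mu$ is smooth, positive and at most $e^D$. Let $\g$ be given by Lemma~\ref{L1}.

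{\it The process.} Take independent $x\sim\mu$ and $u_1,\dots,u_k\sim\g$, and lift $x$ to $\R^n$. Let $U:\R^k\to\X$ be the linear map with columns $u_1,\dots,u_k$. For each unit vector $w$ we have $Uw\sim\g$. Apply Lemma~\ref{L1}(i) and Chebyshev's inequality to the points of a fixed sufficiently fine net in the unit sphere of $\R^k$. Since $\gamma\le2/C$, we see that \eqref{e5} holds with probability at least $0.9$ when $C$ is large. If it fails, we abort.

For each $a\in\{0,\dots,k\}$ we keep a point $x_a\in\R^n$ and velocities $p_{a,1},\dots,p_{a,k}$. The {\it state} of $a$ consists of $x_a$ modulo $\Lambda$ and these velocities. Initially $x_a=x$ and $p_{a,i}=u_i$, so each state has distribution $\pi=\mu\otimes\g^{\otimes k}$. To {\it move $a$ in direction $i$} means to apply a move from Lemma~\ref{L1} to $(x_a,p_{a,i})$, using fresh randomness. A move of any fixed duration preserves $\pi$.

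Put $\kappa=c_1/m^2$, where $c_1>0$ is a small constant independent of $C$. We abort as soon as some move at a scale $L$ has $\|v-sp\|>\kappa L$ or $\|p'-p\|>\kappa$. For a move of fixed duration started from $\pi$, this has probability at most $2\eta/\kappa$.

The process has rounds $0,1,\dots,m$. Put $\alpha_j=2^{-j}\alpha_0$. Unless we abort, the following will hold after round $j$:
\begin{equation}\label{e7}
(x_a)\text{ is an }\alpha_j\text{-copy of }\T,\qquad\|x_a-x_b-U(t_a-t_b)\|\le\alpha_0+10K(\alpha_0-\alpha_j)\ \text{ for all }a,b.
\end{equation}

In round $0$, for $i=1,\dots,k$, we move each $a$ in direction $i$ at scale $\Delta$, with duration equal to the $i$-th coordinate of $t_a$. After that $\|x_a-x-Ut_a\|\le k\kappa\Delta\le\alpha_0/4$. Together with \eqref{e5}, this gives \eqref{e7} for $j=0$.

Suppose that \eqref{e7} holds for some $j<m$. Take the vectors $w_a=(w_{a,1},\dots,w_{a,k})$ from Lemma~\ref{L2} with $\alpha=\alpha_j$, and put $L_j=(km+1)K\alpha_j$. Round $j+1$ consists of $k$ steps. In step $i$ we choose a fresh uniformly random
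\[
s_i\in[-kmK\alpha_j,\ kmK\alpha_j]
\]
and move each $a$ in direction $i$ at scale $L_j$, with duration $s_i+w_{a,i}\in[-L_j,L_j]$.

Each velocity changes once per round, so $\|p_{a,i}-u_i\|\le m\kappa$ before this move. Hence the displacement of $x_a$ differs from $(s_i+w_{a,i})u_i$ by at most $(m+1)\kappa L_j$. The terms $s_iu_i$ are the same for all points. Thus, over the whole round, $x_a-x_b$ changes by $U(w_a-w_b)$ plus a vector of norm at most
\[
2k(m+1)\kappa L_j\le\alpha_j/4,
\]
provided that $c_1$ is small. By Lemma~\ref{L2}, the new points form an $(\alpha_j/2)$-copy of $\T$. Each difference has changed by at most $5K\alpha_j=10K(\alpha_j-\alpha_{j+1})$. So \eqref{e7} holds for $j+1$.

{\it The probability of success.} Fix $a$. We claim that after $l$ of the $km$ steps of rounds $1,\dots,m$, the distribution of the state of $a$, restricted to the event that we have not aborted, is at most
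\begin{equation}\label{e8}
\Big(1+\frac1{km}\Big)^l\pi\le3\pi.
\end{equation}
For $l=0$ this holds because the durations in round $0$ are deterministic. Assume it for some $l$ and consider the next step. Conditionally on the whole past, the duration $s_i+w_{a,i}$ has density at most $1+1/(km)$ times the uniform density on $[-L_j,L_j]$. So the joint distribution of the state and the duration, restricted to the same event, is at most $(1+1/(km))^{l+1}$ times the product of $\pi$ and the uniform distribution. Since moves of fixed duration preserve $\pi$, the claim follows.

The same comparison shows that any given move makes us abort with probability at most $6\eta/\kappa$. There are $k(k+1)(m+1)$ moves, so these probabilities add up to $O(m^3\eta)$. By \eqref{e6}, this is below $0.1$ for all $m\ge2$ once $C$ is large. By \eqref{e8} and the choice of $\mu$, the probability that the process finishes with some point farther than $\varepsilon/8$ from $A$ is at most $0.1$.

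Hence, with probability at least $0.7$, we obtain an $\alpha_m$-copy of $\T$ within $\varepsilon/8$ of $A$. As $\alpha_m\le\varepsilon/2$, this completes the proof.
\end{proof}

\section{Upper bounds}\label{sec4}

A standard coloring shows that the power of $n$ in Corollary~\ref{C1} cannot exceed $1$. We do not optimize the base.

\begin{Proposition}\label{U1}
If $\varepsilon<\frac12\diam\M$, then $\chi_\varepsilon(\X;\M)\le17^n$ for every $n$-dimensional normed space $\X$.
\end{Proposition}

\begin{proof}
We may assume that $\diam\M=1$. Take a maximal $1/4$-separated set in $\X$. By comparing volumes, a ball of radius $2$ contains at most $17^n$ of its points. So we can color this set greedily with $17^n$ colors, giving different colors to points at distance at most $2$. Give every point of $\X$ the color of a nearest point of the set. Every monochromatic distance is now at most $1/2$ or greater than $3/2$.
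\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
Every finite Euclidean set has an $(\varepsilon/2)$-copy that is a simplex. So the first statement follows from Proposition~\ref{U1} and Theorem~\ref{T1} with a fixed $m$. The second holds because the Euclidean distance matrices of a given size form a closed set.
\end{proof}

In contrast to Corollary~\ref{C2}, Theorem~\ref{T1} does not extend to all Euclidean sets. This can be seen from a localized version of the spherical colorings of \cite{EGMRSS}.

\begin{Proposition}\label{U2}
Let $S$ be a finite Euclidean set that does not lie on a sphere. There are $c_S,C_S>0$ such that $\chi_\varepsilon(\R^n;S)\le C_Sn$ in the Euclidean norm whenever $\varepsilon\le c_Sn^{-3}$.
\end{Proposition}

\begin{proof}
Let $S=\{0,s_1,\dots,s_k\}$. The system $2\langle s_i,o\rangle=|s_i|^2$ has no solution $o$. So there are $\lambda_i$ with $\sum\lambda_is_i=0$ and $\sum\lambda_i|s_i|^2=1$. If $x_0,\dots,x_k$ is an $\varepsilon$-copy of $S$, then comparing Gram matrices gives $|\sum\lambda_i(x_i-x_0)|=O(\sqrt\varepsilon)$. Hence, for every point $o$,
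\begin{equation}\label{e9}
\sum_{i=1}^k\lambda_i\big(|x_i-o|^2-|x_0-o|^2\big)=1+O\big(\varepsilon+\sqrt\varepsilon\,|x_0-o|\big).
\end{equation}

Put $R=\diam S+1$. For $j=0,\dots,n$, let $V_j$ consist of the points with no coordinate in $[jR,(j+1)R)$ modulo $(n+1)R$. These sets cover $\R^n$, and each is a union of cubes of side $nR$ at mutual distances at least $R$. For a point $x$, take the least $j$ with $x\in V_j$ and the center $o$ of the cube of $V_j$ containing $x$. Color $x$ by $j$ and by the residues of $\lfloor4k\lambda_i|x-o|^2\rfloor$ modulo $8k$ for $i=1,\dots,k$.

A monochromatic $\varepsilon$-copy lies in one cube, and the left-hand side of \eqref{e9} is then within $1/4$ of an even integer. Since $|x_0-o|\le n^{3/2}R$, this is impossible when $c_S$ is small.
\end{proof}

\section{Concluding remarks and open problems}\label{sec5}

The coloring enters the proof of Theorem~\ref{T1} only through the density of one class. So Corollary~\ref{C1} has a density version: every measurable set of upper density at least $\exp(-n^{1-\delta})$ contains an $\exp(-n^\beta)$-copy of $\T$, whatever the norm.

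Every round of our process slightly distorts the distributions of the points and their velocities, and this limits the number of rounds. For this reason we do not obtain exact copies in measurable sets. For two points, the natural goal is the following.

\begin{prb}
Is there an absolute constant $c>0$ such that, for every norm on $\R^n$, a measurable set with no two points at distance exactly $1$ has upper density at most $e^{-cn}$?
\end{prb}

The factor $e^{-C\sqrt{\log n\log m}}$ comes from balancing the loss $n^\gamma$ in \eqref{e1} against the gain in \eqref{e2}. It is present even when the error is fixed.

\begin{prb}
Let $\M$ be a finite Euclidean set and $\varepsilon>0$. Is there $c>0$ such that $\chi_\varepsilon(\X;\M)\ge e^{cn}$ for all normed spaces of large dimension $n$?
\end{prb}

Finally, Theorem~\ref{T1} and Proposition~\ref{U2} leave out the affinely dependent subsets of spheres. It would be interesting to know for which of them the conclusion of Corollary~\ref{C1} holds.

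\end{document}
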